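# SPDEs with coloured noise: continuous and densely oscillating solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems of strictly parabolic stochastic partial differential equations on $\mathbb R^d$ with Lipschitz coefficients and a multiplicative Gaussian noise, white in time and coloured in space, under Dalang's condition alone. We prove that a single integral test on the spectral measure decides whether the solution has continuous trajectories. When the test fails, the essential range of the solution over any open set is invariant under the flows of the diffusion vector fields. For the parabolic Anderson model this gives a dichotomy: either the solution is continuous and strictly positive, or its values on every open set are dense in $[0,\infty)$. Both cases occur in every dimension $d\ge2$.

## 1 Introduction

A parabolic stochastic partial differential equation (SPDE) on $\mathbb R^d$, driven by a Gaussian noise that is white in time and has spatial spectral measure $\mu$, admits a random field solution under Dalang's condition [6]
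$$\int_{\mathbb R^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty. \tag{1}$$
This condition yields continuity in mean square. Continuity of the trajectories is usually obtained from the stronger assumption
$$\int_{\mathbb R^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^\eta}<\infty\quad\text{for some }\eta<1. \tag{2}$$
Under (2), Hölder continuity was proved by Sanz-Solé and Sarrà [18] with Kolmogorov's criterion, and by Ferrante and Sanz-Solé [9] with Krylov's analytic approach. For additive noise, (2) is also necessary for Hölder continuity [15]. It is the hypothesis of the strict positivity theorem of Chen and Huang [3], and it remains the working assumption for path regularity in recent articles such as [13].

Between (1) and (2), only the linear equation with additive noise is well understood. Its solution is Gaussian, so the theorems of Dudley [7] and Fernique [8] decide continuity, and Belyaev's alternative [1] describes what happens otherwise. A discontinuous example is given in [10]. For multiplicative noise, the closest work is that of Chen, Huang, Khoshnevisan and Kim [4]. For a bounded diffusion coefficient, they construct particular covariances on $\mathbb R^3$ such that the solution has unbounded oscillations near every point. They also remark that they know of no such example below dimension three. To our knowledge, no necessary and sufficient condition for continuity has been available in the multiplicative case, even for the parabolic Anderson model.

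In this paper we show that the condition is
$$\int_2^\infty\Big(\int_{|\xi|>R}\frac{\mu(d\xi)}{|\xi|^2}\Big)^{1/2}\frac{dR}{R\sqrt{\log R}}<\infty. \tag{C}$$
If (C) holds, the solution is continuous for all Lipschitz coefficients (Theorem 6). If it fails, then in every neighbourhood of a point the solution fills the whole orbit of its value under the diffusion vector fields (Theorems 9 and 10). These results hold for systems, for operators with variable deterministic coefficients, and for every non-negative covariance satisfying (1). The diffusion coefficient may be unbounded and degenerate. Discontinuous solutions exist exactly in dimensions $d\ge 2$ (Example 12).

We use an elementary principle that also appears in Lemma 3 of [9]. Since the covariance is non-negative, a coefficient multiplying the noise can be taken out of the covariance norm, and the noise then enters only through the norm of a positive kernel. In [9] this kernel is a Bessel potential, and continuity comes from a Sobolev embedding with a fixed large exponent. We apply the same principle to increments of the fundamental solution at the scales $2^{-2^j}$, in a chaining argument whose effective exponent grows like $2^j$. The unbounded domain is handled by time-dependent weights, a device taken from Hairer and Labbé [12].

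For the converse, we use the positivity of the covariance to construct Cameron–Martin shifts that act on the equation as non-negative drifts concentrated near one point. When the point is chosen at random, the law of the noise hardly changes. This is a second moment computation of the kind used for Gaussian multiplicative chaos [14], [19]. At the chosen point, however, the shifts move the solution along an Euler scheme for $\dot y=\sigma(y)$.

The last section concerns the scalar heat equation. There we prove that Mueller's strict positivity theorem [17] holds under (C), and that (C) cannot be weakened.

## 2 Some preliminaries and notation

Let $\Gamma\neq0$ be a non-negative, non-negative definite tempered measure on $\mathbb R^d$ whose spectral measure $\mu$ satisfies (1). Set
$$\langle\varphi,\psi\rangle_{\mathcal H}=\int\varphi(y)\,(\Gamma*\psi)(y)\,dy=\int\hat\varphi(\xi)\overline{\hat\psi(\xi)}\,\mu(d\xi).$$
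Let $F^1,\dots,F^q$ be independent centred Gaussian noises with covariance $\int_0^\infty\langle\varphi(s,\cdot),\psi(s,\cdot)\rangle_{\mathcal H}\,ds$, and let $(\mathcal F_t)$ be their completed filtration. Stochastic integrals are those of [20], [6]. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $c,C$ for positive constants that may change from line to line.

We use the following two bounds (compare [9, Lemma 3]). For a function $\varphi$, a random field $\Phi$ and $p\ge2$,
$$|\varphi|\le\psi\ \Rightarrow\ \|\varphi\|_{\mathcal H}\le\|\psi\|_{\mathcal H},\qquad \|\Phi(\cdot)\|_p\le\psi\ \Rightarrow\ \big\|\,\|\Phi\|_{\mathcal H}\big\|_p\le\|\psi\|_{\mathcal H}. \tag{3}$$
Both follow from $\Gamma\ge0$, the second with the inequalities of Minkowski and Schwarz.

Let $\rho_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and
$$k(t)=\|\rho_t\|_{\mathcal H}^2=\int\rho_{2t}\,d\Gamma=\int e^{-2t|\xi|^2}\mu(d\xi),\qquad V(t)=\int_0^tk(s)\,ds.$$
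The function $V$ is finite by (1). The function $k$ is non-increasing and $t^{d/2}k(t)$ is non-decreasing. Hence multiplying the argument of $k$ or $V$ by a fixed constant changes its value by a bounded factor. Moreover,
$$tk(t)\le V(t),\qquad \Gamma*\rho_t\le k(t/2). \tag{4}$$
For $j\ge0$ we set
$$\delta_j=2^{-2^j},\qquad v_j=V(\delta_j)-V(\delta_{j+1}).$$

**Lemma 1.** *Condition (C) is equivalent to $\sum_j2^{j/2}V(\delta_j)^{1/2}<\infty$, and also to $\sum_j2^{j/2}v_j^{1/2}<\infty$.*

**Proof.** Let $\Theta(R)$ be the inner integral in (C). It is non-increasing, so (C) means that $\sum_j2^{j/2}\Theta(1/\delta_j)^{1/2}<\infty$. We have $V(t)=\int\frac{1-e^{-2t|\xi|^2}}{2|\xi|^2}\mu(d\xi)$, and $\mu(|\xi|\le R)\le CR^2$ for $R\ge1$. Thus, for $t\le1$,
$$\tfrac14\Theta(t^{-1/2})\le V(t)\le\Theta(t^{-1/4})+Ct^{1/2}.$$
As $\delta_j^{1/2}=\delta_{j-1}$, this gives the first equivalence. The second follows from $v_j^{1/2}\le V(\delta_j)^{1/2}\le\sum_{i\ge j}v_i^{1/2}$. ∎

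Fix $T>0$ and consider the system, for $u$ with values in $\mathbb R^m$,
$$\mathcal Lu=f(u)+\sum_{l=1}^q\sigma_l(u)\dot F^l,\qquad u(0,\cdot)=u_0,\qquad \mathcal L=\partial_t-a^{ij}(t,x)\partial^2_{ij}-b^i(t,x)\partial_i .$$
The following hypotheses are in force throughout.

**(H1)** The functions $a^{ij},b^i$ are deterministic, bounded and uniformly Hölder continuous on $[0,T]\times\mathbb R^d$. The matrix $(a^{ij})$ is symmetric and uniformly positive definite.

**(H2)** The maps $f,\sigma_1,\dots,\sigma_q:\mathbb R^m\to\mathbb R^m$ are Lipschitz with constant $L$. The function $u_0$ is deterministic, bounded and measurable.

For $z=(t,x)$, let $G_z(s,y)=G(t,x;s,y)1_{\{s<t\}}$, where $G$ is the fundamental solution of $\mathcal L$. By [11, Chapters 1–2] and [16, Chapter IV], $G\ge0$, $\int G(t,x;s,y)\,dy=1$, and for some $\Lambda>0$
$$|\partial_t^n\partial_x^\beta G(t,x;s,y)|\le C(t-s)^{-n-|\beta|/2}\rho_{\Lambda(t-s)}(x-y),\qquad 2n+|\beta|\le2. \tag{5}$$

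**Lemma 2.** *(a) For $s<t$, $\ c\,k(t-s)\le\|G_z(s,\cdot)\|^2_{\mathcal H}\le Ck(t-s)$.*

*(b) Let $z=(t,x)$ and $z'=(t',x')$ satisfy $t'\le t$ and $|z-z'|_\infty\le\delta\le1$. Then $K(s,y)=|G_z-G_{z'}|(s,y)\,e^{T|x-y|}$ satisfies*
$$\int_0^T\|K(s,\cdot)\|_{\mathcal H}^2\,ds\le CV(\sqrt\delta),\qquad\int_0^T\!\!\int K\,dy\,ds\le C\sqrt\delta .$$

**Proof.** (a) The upper bound follows from (3) and (5). Put $\theta=t-s$ and $\varphi=G_z(s,\cdot)$. By (5), $\varphi$ has mass at least $1/2$ in a ball of centre $x$ and radius $C\sqrt\theta$. Therefore $\rho_\theta*\varphi\ge c\rho_{\theta/2}(x-\cdot)$. Since $\|\cdot\|_{\mathcal H}$ is translation invariant, Minkowski's inequality and (3) give
$$\|\varphi\|_{\mathcal H}\ge\|\rho_\theta*\varphi\|_{\mathcal H}\ge c\,k(\theta)^{1/2}.$$

(b) Note that $e^{T|y|}\rho_{\Lambda\theta}(y)\le C\rho_{2\Lambda\theta}(y)$ for $\theta\le T$. For $s\ge t'-\sqrt\delta$ we bound the two kernels separately. This contributes $CV(\sqrt\delta)$ to the first integral and $C\sqrt\delta$ to the second. For $\theta=t'-s>\sqrt\delta$, the mean value theorem and (5) give
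$$K(s,y)\le C\delta\theta^{-1}\rho_{C\theta}(x-y)\le C\sqrt\delta\,\rho_{C\theta}(x-y).$$
These times contribute $C\delta V(T)\le CV(\sqrt\delta)$ and $C\sqrt\delta$, respectively. ∎

Define
$$\mathcal D\Phi(z)=\int_0^T\!\!\int G_z\Phi\,dy\,ds,\qquad\mathcal N^l\Phi(z)=\int_0^T\!\!\int G_z\Phi\,F^l(ds,dy),$$
and $J(z)=\int G_z(0,y)u_0(y)\,dy$, with $J(0,\cdot)=u_0$. The function $J$ is bounded, and uniformly continuous on $[t_*,T]\times\mathbb R^d$ for each $t_*>0$. If $u_0$ is continuous, $J$ is continuous up to $t=0$.

Let $\mathcal B_p$ be the space of predictable random fields with $\sup_z\|u(z)\|_p<\infty$. The *solution* is the element of $\mathcal B_2$ that satisfies
$$u=J+\mathcal Df(u)+\sum_l\mathcal N^l\sigma_l(u). \tag{6}$$
We shall also need, for a bounded deterministic function $g$, the equation
$$u^g=J+\mathcal Df(u^g)+\mathcal D\big(g\,\sigma_1(u^g)\big)+\sum_l\mathcal N^l\sigma_l(u^g). \tag{7}$$
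Put $|g|_1=\int_0^T\|g(s,\cdot)\|_\infty\,ds$. For $g=0$, the existence part of the next lemma is known; see [6] and [9, Theorem 8].

**Lemma 3.** *Equation (7) has a unique solution in $\mathcal B_2$. It is the limit of the Picard iterates and belongs to every $\mathcal B_p$. If $|g|_1,|g'|_1\le M$, then*
$$\sup_z\|u^g(z)\|_2\le C_M,\qquad\sup_z\|u^g(z)-u^{g'}(z)\|_2\le C_M|g-g'|_1. \tag{8}$$
*If $g=g'$ up to time $s$, then $u^g=u^{g'}$ up to time $s$. For $t_*>0$, the field $u^g$ is uniformly continuous from $[t_*,T]\times\mathbb R^d$ to $L^2(\Omega)$, with a modulus that depends on $g$ only through $\sup|g|$.*

**Proof.** Let $B(s)=s+\int_0^s\|g(r,\cdot)\|_\infty dr$, and give $\mathcal B_p$ the norm $\sup_{s,y}e^{-\lambda B(s)}\|u(s,y)\|_p$. By Burkholder's inequality, (3) and Lemma 2(a), the right-hand side of (7) is a map on $\mathcal B_p$ with Lipschitz constant at most
$$C_p\Big(\lambda^{-1}+\Big(\int_0^Te^{-2\lambda\theta}k(\theta)\,d\theta\Big)^{1/2}\Big).$$
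This is at most $1/2$ for a large $\lambda$ independent of $g$. Existence, uniqueness on each time interval and the first bound in (8) follow. Replacing $g$ by $g'$ changes the image of $u^{g'}$ by at most $C_M|g-g'|_1$, which gives the second bound. The last assertion follows from (3), (8) and Lemma 2(b). ∎

## 3 Continuity of the trajectories

In this section we prove that (C) is sufficient. The solution need not be bounded in space, so we work with the weights and norms
$$W_\lambda(t,x)=e^{t(\lambda+|x|)},\qquad[\Phi]_\lambda=\sup_z\frac{|\Phi(z)|}{W_\lambda(z)}.$$
For $s\le t\le T$,
$$W_\lambda(s,y)\le W_\lambda(t,x)\,e^{-(t-s)(\lambda+|x|)}\,e^{T|x-y|}. \tag{9}$$

The following inequality is known; see [5] for sharper forms. We include its proof, which uses Burkholder's method [2].

**Lemma 4.** *Let $M_1,\dots,M_n$ be continuous local martingales starting at $0$, and let $p\ge1$. With an absolute constant $C$,*
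$$\Big\|\max_i|M_i(T)|\Big\|_p\le C\sqrt{p+\log n}\;\Big\|\max_i\langle M_i\rangle_T^{1/2}\Big\|_p .$$

**Proof.** By localization we may assume that the $M_i$ are bounded. Let $M^*=\max_i\sup_{t\le T}|M_i(t)|$ and $A=\max_i\langle M_i\rangle_T^{1/2}$. Apply the exponential martingale inequality to the increments after the first time that $\max_i|M_i|$ reaches $x$. This gives
$$P(M^*>2x,\ A\le\varepsilon x)\le2n\,e^{-1/(2\varepsilon^2)}P(M^*\ge x).$$
Choose $\varepsilon^{-2}=2\log(2^{p+2}n)$ and integrate against $px^{p-1}dx$. We obtain
$$2^{-p}E(M^*)^p\le2^{-p-1}E(M^*)^p+\varepsilon^{-p}EA^p,$$
which proves the lemma. ∎

**Proposition 5.** *Assume (C). There is a function $\varepsilon(\lambda)$, tending to $0$ as $\lambda\to\infty$, with the following property. Let $2\le p\le\log\lambda$, and let $\Phi$ be predictable with $|\Phi|\le YW_\lambda$ for some $Y\in L^p(\Omega)$. Then $\mathcal D\Phi$ and $\mathcal N^l\Phi$ have continuous versions on $[0,T]\times\mathbb R^d$, and*
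$$\big\|[\mathcal D\Phi]_\lambda\big\|_p+\big\|[\mathcal N^l\Phi]_\lambda\big\|_p\le\varepsilon(\lambda)\|Y\|_p .$$

**Proof.** By (5) and (9), $[\mathcal D\Phi]_\lambda\le CY/\lambda$. The continuity of $\mathcal D\Phi$ follows from Lemma 2(b). For the stochastic term we may take $\Phi$ scalar. Write $N=\mathcal N^l\Phi$ and $W=W_\lambda$.

**Step 1: estimates on grids.** Let $\mathcal T_j$ be the set of points of $[0,T]\times\mathbb R^d$ with coordinates in $\delta_j\mathbb Z$. These grids increase with $j$. Let $j_\lambda$ be the least $j$ with $\lambda\le1/\delta_j$, so that $p\le2^{j_\lambda}$. Put $c_d=(1+\sqrt d)^{-1}$. For $j\ge j_\lambda$, let $\xi_j$ be the largest of the following quantities:

(i) $|N(z)|/W(z)$, where $z\in\mathcal T_j$ and $c_d/\delta_{j-1}\le\lambda+|x|\le1/\delta_j$;

(ii) $|N(z)-N(z')|/\max(W(z),W(z'))$, where $z,z'\in\mathcal T_{j+1}$, $|z-z'|_\infty\le\delta_j$ and $|x|,|x'|\le1/\delta_j$.

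The logarithm of their number is at most $C2^j$. Each is the absolute terminal value of a continuous martingale, obtained by letting the upper time limit of the stochastic integral vary.

In case (i), by (3), (4), (5) and (9), the quadratic variation is at most
$$CY^2\int_0^Te^{-2c_d\theta/\delta_{j-1}}k(\theta)\,d\theta\le CY^2\big(V(\delta_{j-1})+\delta_{j-1}k(\delta_{j-1})\big)\le CY^2V(\delta_{j-1}).$$
In case (ii), we use (9) at the later of the two points, together with (3) and Lemma 2(b). The bound is the same, since $\sqrt{\delta_j}=\delta_{j-1}$. Lemma 4 now gives
$$\|\xi_j\|_p\le C\,2^{j/2}V(\delta_{j-1})^{1/2}\|Y\|_p, \tag{10}$$
with $C$ independent of $j$, $p$ and $\lambda$.

**Step 2: chaining.** Let $\pi_jz\in\mathcal T_j$ be obtained by rounding each coordinate of $z$ towards zero. Then $W(\pi_jz)\le W(z)$. Given $z\in\bigcup_j\mathcal T_j$, let $i$ be the least index with $\lambda+|x|\le1/\delta_i$. The point $\pi_iz$ occurs in (i) at level $i$. For $j\ge i$, the pair $(\pi_{j+1}z,\pi_jz)$ occurs in (ii) at level $j$. Hence
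$$|N(z)|\le2W(z)\sum_{j\ge j_\lambda}\xi_j .$$
By (10) and Lemma 1, the $L^p$ norm of this series is at most $\|Y\|_p$ times the tail of a convergent series.

If $z,z'$ are grid points in a bounded set $U$, with $|z-z'|_\infty\le\delta_j$ and $j$ large, then $|\pi_jz-\pi_jz'|_\infty\le\delta_j$. The same chains give
$$|N(z)-N(z')|\le3\sup_UW\,\sum_{i\ge j}\xi_i .$$
So $N$ is almost surely uniformly continuous on the grid points of each bounded set. Its continuous extension is a version of $N$, because $N$ is continuous in $L^2(\Omega)$ by Lemma 2(b). ∎

**Theorem 6.** *Assume (C). Then $u-J$ has a continuous version on $[0,T]\times\mathbb R^d$. In particular $u$ is continuous for $t>0$, and up to $t=0$ if $u_0$ is continuous. There is $\lambda_0$, depending on $f,\sigma,u_0$ only through $L$, such that $[u]_\lambda\in L^p(\Omega)$ whenever $\lambda\ge\lambda_0$ and $2\le p\le\log\lambda$.*

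**Proof.** Let $u^0=J$ and let $u^n$ be the Picard iterates of (6). Since $W_\lambda\ge1$, Proposition 5 shows by induction that $u^n-J$ is continuous and that $[u^n]_\lambda\in L^p(\Omega)$. It also gives
$$\big\|[u^{n+1}-u^n]_\lambda\big\|_p\le CL\,\varepsilon(\lambda)\,\big\|[u^n-u^{n-1}]_\lambda\big\|_p .$$
For large $\lambda$ the factor is at most $1/2$. Then $u^n$ converges for $[\cdot]_\lambda$, almost surely and in $L^p(\Omega)$, and hence locally uniformly. By Lemma 3 the limit is a version of $u$. ∎

## 4 Oscillations along the diffusion vector fields

We now describe the solution when (C) fails. A *window* is a set of one of the forms $I\times Q$, $I\times\{x\}$ or $\{t\}\times Q$. Here $I\subset(0,T]$ is a compact interval of positive length, $Q$ is a closed cube and $t\in(0,T]$.

A window $S$ carries its normalized Lebesgue measure $\nu$. We write $\mathcal R(S)$ for the essential range of $u$ on $S$, that is, the support of the image of $\nu$ under $u$. Up to a null event, it does not depend on the measurable version of $u$. Finally, $\Psi^l_\tau$, $\tau\in\mathbb R$, denotes the flow of $\dot y=\sigma_l(y)$.

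Let $\gamma\ge0$ be a bounded function with compact support in $(0,\infty)$. For $z=(t,x)$ and $\theta=t-s>0$, define
$$h_z(s,y)=\gamma(\theta)k(\theta)\frac{G_z(s,y)}{\|G_z(s,\cdot)\|_{\mathcal H}^2},\qquad g_z(s,\cdot)=\Gamma*h_z(s,\cdot).$$
Both are set to zero for $s\ge t$. By (4), (5) and Lemma 2(a), there is $C_1$, independent of $\gamma$ and $z$, such that
$$\begin{aligned}
&0\le h_z(s,y)\le C_1\gamma(\theta)\rho_{\Lambda\theta}(x-y),&&\|h_z(s,\cdot)\|^2_{\mathcal H}\le C_1\gamma(\theta)^2k(\theta),\\
&0\le g_z(s,y)\le C_1\gamma(\theta)k(\theta),&&\int G_z(s,y)g_z(s,y)\,dy=\gamma(\theta)k(\theta).
\end{aligned} \tag{11}$$

Put $\kappa=(\log2)/(8C_1)$. A *profile* is a finite sum $\gamma=\sum_j\gamma_j1_{(\delta_{j+1},\delta_j]}$, with $\gamma_j\ge0$, such that
$$\gamma_j^2v_j\le\kappa2^j,\qquad\gamma_j=0\ \text{ whenever }v_j<\delta_j^{1/2}. \tag{12}$$
Its *mass* is $\int\gamma k\,d\theta=\sum_j\gamma_jv_j$. We say that it has *depth* $n$ if $\gamma_j=0$ for all $j<n$.

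The indices with $v_j<\delta_j^{1/2}$ make a finite contribution to $\sum_j2^{j/2}v_j^{1/2}$. For the other indices, $\gamma_jv_j$ can take any value in $[0,(\kappa2^jv_j)^{1/2}]$. By Lemma 1, **if (C) fails, there are profiles of any prescribed mass and depth.** This is the only use we make of the failure of (C).

Let
$$\mathcal E_z=\exp\Big(\int_0^T\!\!\int h_z\,F^1(ds,dy)-\frac12\int_0^T\|h_z(s,\cdot)\|^2_{\mathcal H}\,ds\Big),$$
in a version that is jointly measurable in $(z,\omega)$. The next lemma shows that the average of these densities is close to one.

**Lemma 7.** *Let $S$ be a window and $\tau>0$. For every profile of mass $\tau$ and depth $n$, the variable $Z=\int_S\mathcal E_z\,\nu(dz)$ satisfies*
$$E(Z-1)^2\le C_{S,\tau}\sum_{j\ge n}2^j\delta_j^{1/4}.$$

**Proof.** Write $\langle\!\langle h,h'\rangle\!\rangle=\int_0^T\langle h(s,\cdot),h'(s,\cdot)\rangle_{\mathcal H}\,ds$. Then
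$$E(Z-1)^2=\iint\big(e^{\langle\!\langle h_z,h_{z'}\rangle\!\rangle}-1\big)\,\nu(dz)\nu(dz').$$
Let $h_z^j$ be the part of $h_z$ with $t-s\in(\delta_{j+1},\delta_j]$, and set
$$c_j=\Big\langle\!\!\Big\langle\sum_{i\le j}h^i_z,\ \sum_{i\le j}h^i_{z'}\Big\rangle\!\!\Big\rangle .$$
As $\Gamma$ and all the $h^i_z$ are non-negative, $c_j$ is non-decreasing in $j$. It vanishes for $j<n$. By Schwarz's inequality, (11) and (12), $c_j\le2C_1\kappa2^j$, that is, $e^{c_j}\le\delta_j^{-1/4}$. Hence
$$e^{c_j}-e^{c_{j-1}}\le\delta_j^{-1/4}\big(\langle\!\langle h^j_z,h_{z'}\rangle\!\rangle+\langle\!\langle h_z,h^j_{z'}\rangle\!\rangle\big).$$
By symmetry, it is enough to prove that, for $z\in S$,
$$\int\langle\!\langle h^j_z,h_{z'}\rangle\!\rangle\,\nu(dz')=\int_0^T\!\!\int h_z^j(s,y)\,\bar g(s,y)\,dy\,ds\le C2^j\delta_j^{1/2},$$
where $\bar g=\int g_{z'}\,\nu(dz')$.

By (11), $\iint h_z^j\,dy\,ds\le C_1\gamma_j\delta_j$. If $S$ has a time interval $I$ as a factor, integrating the third bound of (11) in $t'$ gives $\bar g\le C_1\tau/|I|$. If $S=\{t\}\times Q$, we use $1_Q\le C_Q\rho_1$ and (4) to get
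$$\bar g(s,\cdot)\le C\gamma(\theta)\,\Gamma*\rho_{1+\Lambda\theta}\le C\gamma(\theta),$$
and $\gamma(\theta)=\gamma_j$ on the support of $h^j_z$. In both cases the integral is at most $C(\gamma_j+\gamma_j^2)\delta_j$. Finally, (12) gives $\gamma_j^2\le\kappa2^j\delta_j^{-1/2}$. ∎

We next show that the same shifts have an effect of order one at the point $z$. Let $u^{z,\gamma}$ be the solution of (7) with $g=g_z$.

**Lemma 8.** *Suppose that (C) fails. Let $\tau,t_*,\varepsilon>0$ and $n\in\mathbb N$. There is a profile $\gamma$ of mass $\tau$ and depth $n$ such that*
$$\sup_{z\in[t_*,T]\times\mathbb R^d}\big\|u^{z,\gamma}(z)-\Psi^1_\tau(u(z))\big\|_2\le\varepsilon .$$

**Proof.** All profiles in this proof have mass at most $\tau$. By (11), the bounds (8) therefore hold with $M=C_1\tau$. The constants $C$ may depend on $\tau$, but not on the profiles.

**Step 1: one small push.** Fix a profile $\gamma$ of mass at most $\tau-a$, where $a>0$. Let $n'$ be so large that $\delta:=\delta_{n'}\le t_*/2$ and $\gamma$ vanishes on $(0,\delta]$. Let $\gamma'$ be a profile of mass $a$ and depth $n'$, with associated drift $g'_z$. Then $\gamma+\gamma'$ is a profile. Put $w=u^{z,\gamma}$ and $w'=u^{z,\gamma+\gamma'}$. We claim that, if $n'$ is large enough depending on $\gamma$ and $a$,
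$$\sup_{z\in[t_*,T]\times\mathbb R^d}\big\|w'(z)-w(z)-a\,\sigma_1(w(z))\big\|_2\le Ca^2. \tag{13}$$

By Lemma 3, $\sup\|w'-w\|_2\le Ca$, and $w'=w$ up to time $t-\delta$. After that time $g_z$ vanishes. By (11), $\mathcal Dg'_z(z)=a$. Subtracting the two equations, we obtain
$$\begin{aligned}
w'(z)-w(z)-a\sigma_1(w(z))={}&\mathcal D\big(g'_z\,[\sigma_1(w')-\sigma_1(w)]\big)(z)\\
&+\mathcal D\big(g'_z\,[\sigma_1(w)-\sigma_1(w(z))]\big)(z)\\
&+\mathcal D\big(f(w')-f(w)\big)(z)\\
&+\sum_l\mathcal N^l\big(\sigma_l(w')-\sigma_l(w)\big)(z).
\end{aligned}$$

The first term has $L^2$ norm at most $Ca^2$, because $g'_z\ge0$. The last two involve only times in $[t-\delta,t]$, so their norms are at most $Ca(\delta+V(\delta)^{1/2})$. By (5) and (11), the norm of the second term is at most
$$Ca\,\sup_{\theta\le\delta}\int\rho_{\Lambda\theta}(x-y)\,\|w(t-\theta,y)-w(t,x)\|_2\,dy .$$
The supremum of $g_z$ is bounded in terms of $\gamma$ alone. By (8) and the last assertion of Lemma 3, this expression tends to $0$ with $\delta$, uniformly in $z$. This proves (13).

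**Step 2: an Euler scheme.** Let $a=\tau/r$, with $r\in\mathbb N$. Starting from the zero profile, choose successively profiles $\gamma^1,\dots,\gamma^r$ of mass $a$ and depth $n$. Each is taken deep enough for (13) to apply to it and to the sum of its predecessors. Set $Y_0=u(z)$ and $Y_i=u^{z,\gamma^1+\dots+\gamma^i}(z)$.

We have $|\Psi^1_a(y)-y-a\sigma_1(y)|\le Ca^2(1+|y|)$. Together with (8) and (13), this gives $\|Y_{i+1}-\Psi^1_a(Y_i)\|_2\le Ca^2$. The map $\Psi^1_a$ has Lipschitz constant at most $e^{La}$. Thus
$$\|Y_r-\Psi^1_\tau(Y_0)\|_2\le Ce^{L\tau}ra^2\le C/r,$$
and it remains to take $r$ large. ∎

**Theorem 9.** *Suppose that (C) fails. Let $S$ be a window and $z_0\in S$. Almost surely, $u(z_0)\in\mathcal R(S)$ and*
$$\Psi^l_\tau(\mathcal R(S))=\mathcal R(S)\qquad\text{for all }\tau\in\mathbb R,\ l=1,\dots,q .$$
*Almost surely, the same invariance holds for the essential range over all open subsets of $(0,T)\times\mathbb R^d$ simultaneously.*

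**Proof. Step 1.** We first show that, for fixed $l$, $\tau\ne0$ and $z_0=(t_0,x_0)\in S$,
$$\Psi^l_\tau(u(z_0))\in\mathcal R(S)\quad\text{a.s.} \tag{14}$$
After relabelling the noises, and replacing $(\sigma_1,F^1)$ by $(-\sigma_1,-F^1)$ if necessary, we may assume $l=1$ and $\tau>0$. Write $\Psi=\Psi^1_\tau$ and fix $\varepsilon>0$.

By continuity in $L^2(\Omega)$, we can choose a window $S'\subset S$ of the same type, containing $z_0$, and a time $t_1>0$ strictly smaller than all times in $S'$, such that $Y=\Psi(u(t_1,x_0))$ satisfies
$$\|\Psi(u(z))-Y\|_2\le\varepsilon^2,\qquad z\in S'.$$
Let $\nu$ and $Z$ refer to $S'$. Choose $n$ so large that $t_1+\delta_n$ is below all times in $S'$ and that the bound of Lemma 7 is at most $\varepsilon^4$. Lemma 8 provides a profile $\gamma$ of mass $\tau$ and depth $n$ with
$$\|u^{z,\gamma}(z)-Y\|_2\le2\varepsilon^2,\qquad z\in S'.$$

Let $P^z=\mathcal E_z\cdot P$. By Girsanov's theorem, the noises $F^1-g_z\,ds\,dy,\ F^2,\dots,F^q$ have under $P^z$ the law that $F^1,\dots,F^q$ have under $P$. With respect to these noises, $u$ solves (7) with $g=g_z$. It belongs to $\mathcal B_2$ under $P^z$, since $u\in\mathcal B_4$ and $\mathcal E_z\in L^2(\Omega)$ under $P$.

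By Lemma 3, the law of $u$ under $P^z$ is thus the law of $u^{z,\gamma}$ under $P$. Moreover, $u^{z,\gamma}=u$ up to time $t_1$. Consequently,
$$P^z\big(|u(z)-Y|>\varepsilon\big)=P\big(|u^{z,\gamma}(z)-Y|>\varepsilon\big)\le4\varepsilon^2 .$$

Let $A$ be the event that $|u(z)-Y|>\varepsilon$ for $\nu$-almost every $z\in S'$. By Fubini's theorem,
$$P(A)\le\|Z-1\|_2+E(Z1_A)\le\varepsilon^2+\int_{S'}P^z\big(|u(z)-Y|>\varepsilon\big)\,\nu(dz)\le5\varepsilon^2 .$$
Outside $A$, the distance from $Y$ to $\mathcal R(S)$ is at most $\varepsilon$. Therefore
$$P\big(\operatorname{dist}(\Psi(u(z_0)),\mathcal R(S))>2\varepsilon\big)\le6\varepsilon^2 .$$
Letting $\varepsilon\to0$ proves (14).

**Step 2.** The set $\mathcal R(S)$ is closed, so letting $\tau\to0$ in (14) gives $u(z_0)\in\mathcal R(S)$ almost surely.

By (14) and Fubini's theorem, almost surely $\Psi^l_\tau(u(z))\in\mathcal R(S)$ for all $l$, all rational $\tau\neq 0$ and almost every $z\in S$. The values of $u$ on a set of full measure come arbitrarily close to each point of $\mathcal R(S)$. By continuity of the flows, $\Psi^l_\tau(\mathcal R(S))\subset\mathcal R(S)$ for all real $\tau$. Applying this to $-\tau$ gives equality.

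Finally, the essential range over an open set is the closure of the union of the sets $\mathcal R(I\times Q)$, taken over the windows with rational vertices that it contains. ∎

Combining the two sections, we obtain the criterion announced in the introduction.

**Theorem 10.** *Assume (1), (H1) and (H2). Suppose that $P(\sigma_l(u(z))\ne0)>0$ for some $l$ and some $z=(t,x)$ with $t>0$. The following are equivalent:*

1. *condition (C) holds;*
2. *$u$ has a continuous version on $(0,T]\times\mathbb R^d$;*
3. *$u(\cdot,x)$ has a continuous version on $(0,T]$;*
4. *$u(t,\cdot)$ has a continuous version on $\mathbb R^d$.*

**Proof.** By Theorem 6, statement 1 implies 2, and 2 implies 3 and 4.

Suppose that 3 or 4 holds. Take windows $S_n$ of the corresponding type that shrink to $z$. Then the diameter of $\mathcal R(S_n)$ tends to $0$ almost surely. If (C) failed, Theorem 9 would show that every $\mathcal R(S_n)$ contains the curve $\{\Psi^l_\tau(u(z)),\ \tau\in\mathbb R\}$. With positive probability this curve is not a single point, which is a contradiction. ∎

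**Remark 11.** The non-degeneracy assumption of Theorem 10 only excludes the case in which the noise term vanishes. It holds if $u_0$ is continuous and $\sigma_l(u_0(x))\neq0$ for some $l$ and $x$.

Suppose that (C) fails. If $m=q=1$ and $\sigma_1$ has no zeros, then $\mathcal R(S)=\mathbb R$. More generally, suppose that the $\sigma_l$ are smooth and that their Lie algebra spans $\mathbb R^m$ at every point. The Chow–Rashevskii theorem then gives $\mathcal R(S)=\mathbb R^m$, even when $q<m$.

**Example 12.** If $d=1$, then $k(t)\le k(1)t^{-1/2}$ for $t\le1$, so (C) always holds. For $d\ge2$ and $\alpha>1$, let $\Gamma$ have the density $\int_0^{1/e}\rho_s(x)\,\omega(s)\,ds$, where
$$\omega(s)=\begin{cases}s^{-1}(\log\frac1s)^{-\alpha-1},&d=2,\\[1mm] s^{d/2-2}(\log\frac1s)^{-\alpha},&d\ge3.\end{cases}$$
This measure is non-negative and non-negative definite. As $t\to0$,
$$k(t)=\int_0^{1/e}\big(4\pi(2t+s)\big)^{-d/2}\omega(s)\,ds\asymp t^{-1}\big(\log\tfrac1t\big)^{-\alpha},\qquad V(t)\asymp\big(\log\tfrac1t\big)^{1-\alpha}.$$
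So (1) holds and (2) fails for every $\alpha>1$. By Lemma 1, (C) holds if and only if $\alpha>2$.

## 5 Strict positivity and the parabolic Anderson model

We finish with the scalar equation
$$\partial_tu=\Delta u+\sigma(u)\dot F,\qquad\sigma(0)=0, \tag{15}$$
where $\sigma$ is Lipschitz with constant $L$. In this section $\Gamma$ has a density, and $u_0$ is bounded, continuous, non-negative and not identically zero.

We use the weak comparison principle of Chen and Huang [3], which requires only (1). It states that if $u_0\le u_0'$, and $\rho_t*(|u_0|+|u_0'|)$ is finite for all $t>0$, then the corresponding solutions satisfy $u(t,x)\le u'(t,x)$ almost surely for each $(t,x)$. In particular, $u\ge0$.

The first step of the next proof is the Brownian bridge computation that underlies the moment bounds of [3].

**Lemma 13.** *Under (1) alone, $u(t,x)>0$ almost surely for each $t>0$ and $x\in\mathbb R^d$.*

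**Proof. Step 1.** Fix $s\ge0$. Let $E_s$ and $P_s$ denote conditioning on $\mathcal F_s$, and set $H(r,\cdot)=\rho_{r-s}*u(s,\cdot)$ for $r>s$. We have
$$\rho_a(x-y)\rho_b(y-y')=\rho_{a+b}(x-y')\,\rho_{\frac{ab}{a+b}}\Big(y-\frac{bx+ay'}{a+b}\Big),$$
and $ab/(a+b)\ge\frac12\min(a,b)$. With Minkowski's inequality, this gives, for $r>s$,
$$\int_s^r\|\rho_{r-r'}(y-\cdot)H(r',\cdot)\|_{\mathcal H}^2\,dr'\le4V(r-s)\,H(r,y)^2 .$$

Consider the Picard iterates $w^n$ of (15) restarted at time $s$, with $w^0=H$, and times $r$ such that $16L^2V(r-s)\le1$. Using the conditional form of (3), an induction shows that
$$E_s|w^n|^2\le4H^2,\qquad E_s|w^{n+1}-H|^2\le16L^2V(r-s)H^2 .$$
We let $n\to\infty$ and apply Chebyshev's inequality. On the event that $u(s,\cdot)$ is not almost everywhere zero, we obtain
$$P_s\big(u(r,y)=0\big)\le16L^2V(r-s). \tag{16}$$
For the remaining values of $r$, this inequality is trivial.

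**Step 2.** The process $X_s=E_su(t,x)$, $0\le s\le t$, is a continuous non-negative martingale with $X_0>0$. For $s<t$ it equals $\rho_{t-s}*u(s,\cdot)(x)$. Let $\zeta$ be its first zero, with $\zeta=\infty$ if there is none. Then $X$ vanishes after $\zeta$.

If $X_r=0$ with $r<t$, then $u(r,\cdot)=0$ almost everywhere. Hence (16), integrated over $y$ in a unit cube when $r<t$, gives
$$P_s\big(\zeta\le(s+\theta)\wedge t\big)\le16L^2V(\theta)\quad\text{on }\{\zeta>s\},\ s<t.$$
The same bound holds when $s$ is replaced by a stopping time with finitely many values.

On $\{\zeta\le t\}$, the hitting times of $[0,1/n]$ by $X$ are strictly smaller than $\zeta$ and increase to $\zeta$. We round them up to finer and finer grids and apply Fatou's lemma, first in the mesh and then in $n$. This yields $P(\zeta\le t)\le16L^2V(\theta)$. Since $\theta>0$ is arbitrary, $X_t>0$ almost surely. ∎

**Theorem 14.** *Let $u$ be the solution of (15).*

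*(a) If (C) holds, then almost surely $u$ is continuous and $u(t,x)>0$ for all $(t,x)\in(0,T]\times\mathbb R^d$.*

*(b) If (C) fails and $\sigma$ has no zero in $(0,\infty)$, then $\mathcal R(S)=[0,\infty)$ almost surely for each window $S$. Almost surely, the essential range of $u$ over every non-empty open subset of $(0,T)\times\mathbb R^d$ is $[0,\infty)$.*

**Proof.** (b) The closed set $\mathcal R(S)$ is contained in $[0,\infty)$. By Lemma 13 and Theorem 9, it contains a positive number and its whole orbit, which is $(0,\infty)$. For open sets, use the windows with rational vertices.

(a) Continuity is given by Theorem 6. For positivity we follow Mueller's iteration [17], with Proposition 5 as the large deviation estimate. Let $B_r$ be the ball of radius $r$ centred at the origin. By translation we may assume that $u_0\ge c1_{B_{r_0}}$ for some $c,r_0>0$. There is $c_0>0$, depending only on $d$, such that
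$$\rho_t*1_{B_r}\ge2c_0\ \text{ on }B_{r+\sqrt t}\quad\text{whenever }\sqrt t\le r .$$
Fix $R>r_0$ and a small $\delta\le\min(r_0^2,1)$ with $T/\delta\in\mathbb N$. Put $r_n=\min(r_0+n\sqrt\delta,R)$.

Let $w_n$ be the solution of (15) that starts at time $n\delta$ from $cc_0^n1_{B_{r_n}}$. Set $w=w_n(n\delta+\cdot,\cdot)/(cc_0^n)$. Then $w=\rho_t*1_{B_{r_n}}+N$, where $N$ is the stochastic convolution of a field bounded by $L|w|$.

Take $\lambda=1/\delta$ and $p=\log\lambda$. By Theorem 6 and Proposition 5, for small $\delta$ the norm $\|[N]_\lambda\|_p$ is finite and at most $L\varepsilon(\lambda)(1+\|[N]_\lambda\|_p)$. Hence it is at most $2L\varepsilon(\lambda)$. As $W_\lambda\le e^{1+R}$ on $[0,\delta]\times B_R$,
$$P\Big(\sup_{[0,\delta]\times B_R}|N|>c_0\Big)\le\Big(\frac{2Le^{1+R}\varepsilon(\lambda)}{c_0}\Big)^{\log\lambda}\le\delta^2$$
for $\delta$ small enough, uniformly in $n$. Outside this event, $w\ge c_0$ on $[0,\delta]\times B_{r_n}$ and on $\{\delta\}\times B_{r_{n+1}}$.

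On the event $\{u(n\delta,\cdot)\ge cc_0^n1_{B_{r_n}}\}$, the comparison principle, applied conditionally on $\mathcal F_{n\delta}$, gives $u\ge w_n$ at later times. It applies because $u(n\delta,\cdot)$ grows at most exponentially, by Theorem 6.

By induction over the $T/\delta$ steps, with probability at least $1-T\delta$ the solution is strictly positive on $[R\sqrt\delta+\delta,T]\times B_R$. Letting $\delta\to0$ and then $R\to\infty$ completes the proof. ∎

For the parabolic Anderson model $\sigma(u)=u$ and the noises of Example 12, the solution is therefore continuous and strictly positive when $\alpha>2$. When $1<\alpha\le2$, it has infimum $0$ and supremum $+\infty$ on every non-empty open set, although all its moments are finite.
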